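\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}

\begin{document}

\title{Minimal hyperspace actions without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a zero-dimensional compact Hausdorff space which is homeomorphic
to each of its non-empty clopen subsets. Glasner and Gutman found all the
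minimal subspaces of $\Exp(\Exp(X))$ under the action of $\Homeo(X)$, by
combining the dual Ramsey theorem with a long case analysis of collections
of finite sets. We give a short, self-contained proof of their theorem which
needs neither ingredient. Its core is a greedy construction which, for an
arbitrary collection of closed sets, produces a clopen partition on which
that collection has a standard form. The eighteen families in the theorem
are the special cases of this one form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperspace actions}

Let $X$ be a non-empty compact Hausdorff space and let $G=\Homeo(X)$. The
\textbf{hyperspace} $\Exp(X)$ consists of the non-empty closed subsets of
$X$. With the Vietoris topology it is again a compact Hausdorff $G$-space,
so the construction can be repeated. A subspace of a $G$-space is
\textbf{minimal} if it is minimal among the non-empty closed invariant sets.

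Uspenskij \cite{U09} showed that the spaces $\Exp((\Exp(X))^n)$, $n\geq1$,
form what he called a representative family. As a consequence, the universal
minimal $G$-space embeds in a product of minimal subspaces of these spaces.
This note is about the first of them,
\[
E=\Exp(\Exp(X)).
\]

\subsection{H-homogeneous spaces}

A zero-dimensional compact Hausdorff space is \textbf{h-homogeneous} if all
its non-empty clopen subsets are homeomorphic to one another. The Cantor
set, the cubes $\{0,1\}^{\kappa}$ for infinite $\kappa$, and the corona
$\beta\omega\setminus\omega$ have this property; see \cite{GG12} for further
examples.

\subsection{The space of maximal chains}

A \textbf{chain} is a subset of $\Exp(X)$ which is linearly ordered by
inclusion. Following Uspenskij \cite{U00}, let $\Phi=\Phi(X)$ be the set of
maximal chains. It is a closed invariant subset of $E$ (Lemma
\ref{lem:chains} recalls why). The members of $c\in\Phi$ have a common point
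$x$ by compactness, and $\{x\}\in c$ by maximality. This point is the
\textbf{root} $r(c)$. Every chain extends to a maximal one, so
$r:\Phi\to X$ is onto.

\subsection{The main theorem}

For $x\in X$ and $c\in\Phi$ put
\begin{align*}
\Acal_j&=\{F\in\Exp(X): |F|\leq j\},\\
\Bcal_l(x)&=\{F\in\Exp(X): x\in F,\ |F|\leq l\},\\
\Ccal_q(c)&=\{F\in\Exp(X): K\subset F\text{ and }|F\setminus K|\leq q
\text{ for some }K\in c\}.
\end{align*}
Throughout, $|F|=\infty$ for every infinite set $F$. Thus $\Bcal_\infty(x)$
consists of all the closed sets containing $x$. We prove the main theorem of
\cite{GG13}, keeping its numbering of the cases.

\begin{thm*}[Glasner--Gutman]
If $X$ is h-homogeneous, then the minimal subspaces of $(E,G)$ are exactly
the following, where $j,l,q$ are positive integers:
\begin{enumerate}
\item $\{\{X\}\}$.
\item $\Phi$.
\item $\{\Acal_j\}$.
\item $\{\Acal_j\cup\{X\}\}$.
\item $\{\Acal_j\cup c: c\in\Phi\}$.
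\item $\{\Bcal_l(x): x\in X\}$.
\item $\{\Ccal_q(c): c\in\Phi\}$.
\item $\{\Bcal_l(r(c))\cup\Ccal_q(c): c\in\Phi\}$, where $l>q$.
\item $\{\Acal_j\cup\Ccal_q(c): c\in\Phi\}$.
\item $\{\Acal_j\cup\Bcal_l(r(c))\cup\Ccal_q(c): c\in\Phi\}$, where
$l>\max(j,q)$.
\item $\{\Bcal_l(x)\cup\{X\}: x\in X\}$.
\item $\{\Bcal_l(r(c))\cup c: c\in\Phi\}$.
\item $\{\Acal_j\cup\Bcal_l(x): x\in X\}$.
\item $\{\Acal_j\cup\Bcal_l(x)\cup\{X\}: x\in X\}$.
\item $\{\Acal_j\cup\Bcal_l(r(c))\cup c: c\in\Phi\}$.
\item $\{\Exp(X)\}$.
\item $\{\Bcal_\infty(x): x\in X\}$.
\item $\{\Acal_j\cup\Bcal_\infty(x): x\in X\}$.
\end{enumerate}
\end{thm*}

Glasner and Gutman study a point of $E$ through the finite \emph{patterns}
which it induces on clopen partitions. They apply the dual Ramsey theorem of
Graham and Rothschild \cite{GR71} to obtain patterns which are stable under
the merging of cells. They classify the stable patterns by an induction
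through seventeen families, and then determine which of these are
hereditary, how they behave under permutations, and which have unique lifts.
One could start instead from the theorem that $\Phi$ is the universal
minimal $G$-space, due to Glasner and Weiss \cite{GW03} for the Cantor set
and to Glasner and Gutman \cite{GG12} in general. But that theorem also
rests on the dual Ramsey theorem, and the equivariant maps $\Phi\to E$ would
still have to be classified.

The present proof keeps the language of patterns, but uses no Ramsey theorem
and no notion of stability. Given $\xi\in E$, we construct directly a
partition on which the pattern of $\xi$ has the required form (Theorem
\ref{thm:key}). The rest is compactness.

Only elementary facts about the Vietoris topology are assumed. Lemmas
\ref{lem:top}, \ref{lem:chains} and \ref{lem:hom} are essentially known
\cite{U00,GW03,GG12,GG13}, and their short proofs are included. Shrinking a
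set until a monotone quantity becomes constant is a common device, and our
use of it was suggested by the sunflower argument of Erd\H{o}s and Rado
\cite{ER60}. Theorem \ref{thm:key} may also be compared with the theorem of
Balogh and Bollob\'as \cite{BB05} on unavoidable traces of set systems; here
images take the place of traces.

\section{Patterns}

An h-homogeneous space with an isolated point is a singleton, and the
theorem is then trivial. So from now on $X$ is a non-empty zero-dimensional
compact Hausdorff space without isolated points. A \textbf{region} is a
non-empty clopen subset of $X$. Every region can be split into any positive
finite number of regions. Homogeneity is not needed until Section
\ref{sec:min}.

\subsection{Patterns and colorings}

Write $[m]=\{1,\dots,m\}$ and $[0]=\emptyset$.

\begin{defn}
An \textbf{$m$-coloring} is a continuous surjection $f:X\to[m]$. The
\textbf{pattern} of $\xi\subset\Exp(X)$ under $f$ is
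\[
f(\xi)=\{f(F):F\in\xi\}\subset\Exp([m]).
\]
\end{defn}

The maps $F\mapsto f(F)$ on $\Exp(X)$ and $\xi\mapsto f(\xi)$ on $E$ are
continuous, that is, locally constant. A coloring $f'$ \textbf{refines} $f$
if $f=\pi\circ f'$ for some map $\pi$. In that case images and patterns
under $f'$ determine those under $f$. Finitely many colorings always have a
common refinement. Since a point outside a closed set is separated from it
by a clopen set, for $F,F'\in\Exp(X)$ we have
\begin{equation}\label{eq:incl}
F\subset F'\iff f(F)\subset f(F')\text{ for every coloring }f.
\end{equation}

\begin{lem}\label{lem:top}
\leavevmode
\begin{enumerate}
\item A point of $E$ is determined by its patterns. A map into $E$ is
continuous if its composition with each map $\xi\mapsto f(\xi)$ is locally
constant.
\item Let $M,N\subset E$ be closed. If for every coloring $f$ there are
$\xi\in M$ and $\eta\in N$ with $f(\xi)=f(\eta)$, then
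$M\cap N\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi,\eta\in E$ and $F\in\xi\setminus\eta$. By \eqref{eq:incl} the
open sets $\{F':f(F')\neq f(F)\}$ cover $\eta$. By compactness and common
refinement, one of them does. For that $f$ we have
$f(F)\in f(\xi)\setminus f(\eta)$. So the patterns define a continuous
injection of the compact space $E$ into a product of finite discrete spaces,
and such an injection is an embedding.

(2) The closed sets $\{(\xi,\eta)\in M\times N:f(\xi)=f(\eta)\}$ have the
finite intersection property, by common refinement. By (1), a pair lying in
all of them has $\xi=\eta$.
\end{proof}

\subsection{Patterns of maximal chains}

The maximal chains in $\Exp([m])$ are the images of
\[
\phi_m=\{[1],[2],\dots,[m]\}
\]
under the permutations of $[m]$.

\begin{lem}\label{lem:chains}
$\Phi$ is the set of those $\xi\in E$ all of whose patterns are maximal
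chains. In particular, $\Phi$ is closed in $E$.
\end{lem}

\begin{proof}
Let $c\in\Phi$. Inclusion is a closed relation by \eqref{eq:incl}, so the
closure of $c$ is a chain, and hence $c\in E$. For an $m$-coloring $f$, the
pattern $f(c)$ is a chain containing the singleton $\{f(r(c))\}$. To see
that it is maximal, we show that each $P\in f(c)$ other than $[m]$ has a
one-point extension in $f(c)$. Let $U=f^{-1}(P)$, and let $K$ be the closure
of the union of the members of $c$ contained in $U$. Then $f(K)=P$. The
remaining members of $c$, which include $X$, all contain $K$, and by
compactness they share a point $x\notin U$. Thus $K\cup\{x\}$ is comparable
with every member of $c$, and so belongs to $c$. Its image is
$P\cup\{f(x)\}$.

Conversely, suppose that all patterns of $\xi\in E$ are maximal chains. By
\eqref{eq:incl} and common refinement, two incomparable closed sets have
incomparable images under some coloring. So $\xi$ is a chain, and it lies in
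some $c\in\Phi$. For every $f$ the maximality of $f(\xi)$ gives
$f(\xi)=f(c)$. Hence $\xi=c$.
\end{proof}

\subsection{The standard patterns}

Let $Y$ be either $X$ or $[m]$. Let $L=\{-1,0,1,\dots,\infty\}$, which is
compact in its order topology. For $k\in L$ and a closed, possibly empty,
set $K\subset Y$, put
\[
\Ncal_k(K)=\{F\in\Exp(Y):K\subset F,\ |F\setminus K|\leq k\}.
\]
Note that $\Ncal_{-1}(K)$ and $\Ncal_0(\emptyset)$ are empty.

\begin{defn}
For $t=(j,p,q,e)\in L^4$ and a maximal chain $c$ in $\Exp(Y)$, let
\begin{equation}\label{eq:sigma}
\sigma_t(c)=\Ncal_j(\emptyset)\ \cup\ \Ncal_p(\{r(c)\})\ \cup\
\bigcup_{K\in c}\Ncal_q(K)\ \cup\ \Ncal_e(Y).
\end{equation}
This is empty exactly when $j\leq0$ and $p=q=e=-1$. Removing these two
isolated points from $L^4$ leaves a compact space $T$. The patterns
$\sigma_t(\phi_m)$, $t\in T$, are called \textbf{standard}.
\end{defn}

This class is smaller than the one which bears the same name in \cite{GG13}.

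\begin{lem}\label{lem:sigma}
The map $(t,c)\mapsto\sigma_t(c)$ is a continuous map $T\times\Phi\to E$.
For all $g\in G$ and all colorings $f$,
\[
g\sigma_t(c)=\sigma_t(gc)\qquad\text{and}\qquad
f(\sigma_t(c))=\sigma_t(f(c)).
\]
\end{lem}

\begin{proof}
First, each of the four terms in \eqref{eq:sigma} is closed. For indices
$k\leq0$ this is clear. For $1\leq k<\infty$, the collections $\Ncal_k(K)$
and $\bigcup_{K\in c}\Ncal_k(K)$ are continuous images of $X^k$ and of
$c\times X^k$, under $(K,x_1,\dots,x_k)\mapsto K\cup\{x_1,\dots,x_k\}$.
Finally, $\Ncal_\infty(K)$ is closed, and
$\bigcup_{K\in c}\Ncal_\infty(K)=\Ncal_\infty(\{r(c)\})$. Thus
$\sigma_t(c)\in E$.

The first identity is immediate. For the second, let $f$ be an $m$-coloring.
Since $f(r(c))=r(f(c))$ and $f(X)=[m]$, it suffices to show that
$f(\Ncal_k(K))=\Ncal_k(f(K))$. The inclusion $\subset$ holds because
$|f(F)\setminus f(K)|\leq|F\setminus K|$. For the other one, given
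$P\in\Ncal_k(f(K))$, add to $K$ one point of each color in
$P\setminus f(K)$.

The pattern $\sigma_t(f(c))$ does not change if the coordinates of $t$ which
exceed $m$ are replaced by $m$. So it is locally constant in $(t,c)$, and
Lemma \ref{lem:top}(1) gives continuity.
\end{proof}

\section{A greedy construction of standard patterns}

The next theorem is the whole combinatorial content of the proof. We peel
clopen shells off $X$, one at a time, so that a member of $\xi$ has as few
points as possible beyond the first shell which it misses. This bounds the
pattern from above. Because the bound cannot be improved, it is attained
inside every sufficiently deep region, and this lets us realize all the sets
which the bound permits.

\begin{thm}\label{thm:key}
For every $\xi\in E$ and every $m\geq1$ there is an $m$-coloring $f$ such
that $f(\xi)$ is standard.
\end{thm}

\begin{proof}
\emph{Step 1: choosing the shells.} We define regions
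$X=V_0\supsetneq V_1\supsetneq\cdots$, with shells
$S_a=V_{a-1}\setminus V_a$, and numbers $b_0,b_1,\ldots\in\{-1,0,\dots,m\}$.
Suppose that $V_0,\dots,V_a$ have been chosen. Let $\xi_a$ be the set of
members of $\xi$ which meet each of $S_1,\dots,S_a$; thus $\xi_0=\xi$. For a
region $W\subsetneq V_a$ put
\[
\beta_a(W)=\max\bigl\{\min(|F\cap V_a|,m):\ F\in\xi_a,\
F\cap V_a\subset W\bigr\},
\]
where $\max\emptyset=-1$. Let $b_a$ be the least value of $\beta_a$, and let
$V_{a+1}$ be a region at which it is attained.

A set which misses $S_{a+1}$ meets $V_a$ only within $V_{a+1}$. Therefore:
\begin{itemize}
\item[(i)] If $F\in\xi_a\setminus\xi_{a+1}$, then
$\min(|F\cap V_a|,m)\leq b_a$.
\end{itemize}
Shrinking $W$ cannot increase $\beta_a(W)$, so $\beta_a(W)=b_a$ for every
region $W\subset V_{a+1}$. Therefore:
\begin{itemize}
\item[(ii)] If $b_a\geq0$ and $W\subset V_{a+1}$ is a region, then some
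$F\in\xi_a$ satisfies $F\cap V_a\subset W$ and $|F\cap V_a|\geq b_a$.
\end{itemize}

\emph{Step 2: coloring the shells.} Let $q$ be the largest value which the
sequence $(b_a)$ takes infinitely often. Only finitely many terms exceed
$q$. So we can choose $n$ and split $[n]$ into consecutive intervals
$I_1,\dots,I_m$, in such a way that each interval contains an index $a$ with
$b_a=q$, and $I_1$ contains every $a\geq1$ with $b_a>q$. Put $I_0=\{0\}$,
and write $i(a)=i$ for $a\in I_i$.

For $1\leq a\leq n$, give the shell $S_a$ the color $i(a)$. This defines $f$
on $X\setminus V_n$ and uses all $m$ colors. However $f$ is extended to
$V_n$, we will have
\begin{equation}\label{eq:image}
f(F)=[i(a)]\cup f(F\cap V_a)\qquad(F\in\xi_a,\ 0\leq a\leq n).
\end{equation}
Let $j=b_0$ and $p=\max_{a\in I_1}b_a$. Then $p\geq q$, and the maximum of
$b_a$ on each of $I_2,\dots,I_m$ is $q$. Hence, in $\Exp([m])$,
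\[
\Pcal:=\bigcup_{a=0}^{n}\Ncal_{b_a}([i(a)])
=\Ncal_j(\emptyset)\cup\Ncal_p([1])\cup\bigcup_{i=1}^{m}\Ncal_q([i]).
\]

\emph{Step 3: coloring $V_n$.} Choose pairwise disjoint regions
$W_P\subset V_{n+1}$, one for each $P\in\Pcal$. Given $P$, pick $a\leq n$
with $P\in\Ncal_{b_a}([i(a)])$. By (ii) there is $F_P\in\xi_a$ with
\[
F_P\cap V_a\subset W_P\qquad\text{and}\qquad
|F_P\cap V_a|\geq b_a\geq\bigl|P\setminus[i(a)]\bigr|.
\]
Finitely many distinct points have disjoint clopen neighborhoods. We can
therefore color $W_P$ continuously with colors from $P$, so that every color
in $P\setminus[i(a)]$ occurs on $F_P\cap V_a$. Do this for each $P$, and
give the rest of $V_n$ the color $1$. Now $f$ is an $m$-coloring, and
$f(F_P)=P$ by \eqref{eq:image}. Thus $\Pcal\subset f(\xi)$.

Conversely, let $F\in\xi$. If $F\in\xi_n$, then $f(F)=[m]$. Otherwise
$F\in\xi_a\setminus\xi_{a+1}$ for some $a<n$. Then $|f(F\cap V_a)|\leq b_a$
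by (i), and so $f(F)\in\Pcal$ by \eqref{eq:image}. Altogether
\[
\Pcal\subset f(\xi)\subset\Pcal\cup\{[m]\}.
\]
This says that $f(\xi)=\sigma_t(\phi_m)$ for $t=(j,p,q,e)$ with $e=-1$ or
$e=0$. Since $f(\xi)$ is non-empty, $t\in T$.
\end{proof}

\section{The minimal subspaces of $\Exp(\Exp(X))$}\label{sec:min}

\subsection{Partition homogeneity}

Assume now, in addition, that $X$ is h-homogeneous.

\begin{lem}\label{lem:hom}
\leavevmode
\begin{enumerate}
\item For any $m$-colorings $f,f'$ there is $g\in G$ such that
$f(g\xi)=f'(\xi)$ for all $\xi\in E$.
\item For any $c\in\Phi$ and any $m$-coloring $f$, every maximal chain in
$\Exp([m])$ is of the form $f(gc)$ with $g\in G$.
\item $\Phi$ is minimal.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), glue together homeomorphisms $(f')^{-1}(i)\to f^{-1}(i)$, so that
$f\circ g=f'$. For (2), note that $f(c)$ is a maximal chain by Lemma
\ref{lem:chains}, and apply (1) to $f'=\pi\circ f$ for the permutations
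$\pi$ of $[m]$. For (3), let $c,c'\in\Phi$. By (2), Lemma \ref{lem:top}(2)
applies to the closed sets $\overline{Gc}$ and $\{c'\}$. Hence
$c'\in\overline{Gc}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The minimal subspaces of $E$ are exactly the sets
\[
M_t=\{\sigma_t(c):c\in\Phi\},\qquad t\in T.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:sigma}, each $M_t$ is a continuous equivariant image of
$\Phi$, and so it is minimal. By the same lemma, $N=\bigcup_{t\in T}M_t$ is
compact.

Let $M\subset E$ be minimal, and let $f$ be an $m$-coloring. Apply Theorem
\ref{thm:key} to any point of $M$, and then move that point by Lemma
\ref{lem:hom}(1). This gives $\xi\in M$ and $t\in T$ with
$f(\xi)=\sigma_t(\phi_m)$. By Lemma \ref{lem:hom}(2) there is $c\in\Phi$
with $f(c)=\phi_m$. Then
\[
f(\xi)=\sigma_t(f(c))=f(\sigma_t(c)).
\]
As $f$ was arbitrary, Lemma \ref{lem:top}(2) shows that $M$ meets $N$. So
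$M$ meets some $M_s$, and since both are minimal, $M=M_s$.
\end{proof}

\begin{proof}[Proof of the theorem stated in the introduction]
It remains to write out the sets $M_t$. Put $l=p+1$. The four terms of
\eqref{eq:sigma}, when they are non-empty, are
\[
\Acal_j\ \ (j\geq1),\qquad\Bcal_l(r(c))\ \ (l\geq1),\qquad
\Ccal_q(c)\ \ (q\geq0),\qquad\{X\}.
\]
Here $\Ccal_0(c)=c$, every $\Ccal_q(c)$ with $q\geq0$ has $X$ as a member,
and $r(c)$ ranges over all of $X$. So every space in the list is some $M_t$.
Conversely, let $t\in T$.

If $j=\infty$ we get (16). If $j$ is finite and $l$ or $q$ is infinite, the
last three terms have union $\Bcal_\infty(r(c))$, and we get (17) or (18).
Suppose then that $j,l,q$ are finite.
\begin{itemize}
\item If $q=-1$, the seven non-empty selections from $\Acal_j$,
$\Bcal_l(r(c))$ and $\{X\}$ give (1), (3), (4), (6), (11), (13) and (14).
\item If $q=0$, the four selections from $\Acal_j$ and $\Bcal_l(r(c))$ give
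(2), (5), (12) and (15).
\item If $q\geq1$, the same four selections give (7)--(10). The restrictions
on $l$ lose nothing, since $\Bcal_l(r(c))$ is contained in $\Ccal_q(c)$ when
$l\leq q$, and in $\Acal_j$ when $l\leq j$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The maps $\sigma_t:\Phi\to M_t$ can identify chains without factoring
through the root. For this reason a supplementary statement at the end of
Section 4 of \cite{GG13} (arXiv version), that every minimal subspace of $E$
is isomorphic to a point, to $X$ or to $\Phi$, needs correction. The main
theorem is not affected.

Indeed, let $M=\{\Acal_1\cup c:c\in\Phi\}$. This is not a point, since
$\Acal_1\cup c$ has at most one two-point member and every pair occurs for
some $c$. We claim that, unlike $X$ and $\Phi$, the space $M$ has no
continuous equivariant map $\psi$ to $X$. Suppose it has, and put
$\theta(c)=\psi(\Acal_1\cup c)$. Any two points of $X$ lie in a proper
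region, and $G$ carries that region onto every other proper region. So the
compact invariant set $\{(r(c),\theta(c)):c\in\Phi\}$ meets the diagonal,
and $\theta=r$ by the minimality of $\Phi$. Now take $x\neq y$ and a maximal
chain $c$ containing $\{x\}$ and $\{x,y\}$. Replacing $\{x\}$ by $\{y\}$
gives a maximal chain $c'$ with $\Acal_1\cup c'=\Acal_1\cup c$. Hence
$x=\theta(c)=\theta(c')=y$, a contradiction.
\end{rem}

\section{An Open Question}

Glasner and Gutman ask in \cite{GG13} for the classification of hereditary
stable patterns in higher dimensions, with a view to the minimal subspaces
of $\Exp((\Exp(X))^n)$. The argument above suggests a variant of their
question.

\begin{problem}
Is there an analogue of Theorem \ref{thm:key}, with an explicit family of
standard patterns, for collections of $n$-tuples of closed sets when
$n\geq2$?
\end{problem}

\end{document}
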